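\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,geometry,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Strong solutions and collisions of beta-Wishart systems\\ with finitely or infinitely many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the beta-Wishart particle system and allow the number of particles to be infinite. For every $\beta>0$, we prove that a global solution exists if and only if the drift at the origin is non-negative and the initial configuration satisfies $\sum_j(1+\lambda^j_0)^{-1}<\infty$. This solution is strong, and it is pathwise unique among all solutions. When the drift at the origin is positive, we determine which multiple collisions occur, for finite and infinite systems, and we compute the Hausdorff dimension of the set of times at which each of them occurs. We also show that the hard edge point process of Ram\'irez and Rider is stationary for the infinite system.
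\end{abstract}

\section{Introduction}

Consider an $m\times n$ matrix $M_t$, $m\ge n$, whose entries are independent Ornstein--Uhlenbeck processes. By the work of Bru \cite{Bru}, the ordered eigenvalues of $M_t^\top M_t$ solve the case $\alpha=m$, $\beta=1$ of
\[
d\lambda^i_t=2\sqrt{\lambda^i_t}\,dB^i_t+\Big(\alpha-2\gamma\lambda^i_t+\beta\sum_{j\ne i}\frac{\lambda^i_t+\lambda^j_t}{\lambda^i_t-\lambda^j_t}\Big)dt,\qquad 1\le i\le n,
\]
where the $B^i$ are independent Brownian motions. In terms of $a=\alpha-(n-1)\beta$, the system reads
\begin{equation}\label{eds}
\begin{gathered}
d\lambda^i_t=2\sqrt{\lambda^i_t}\,dB^i_t+\Big(a-2\gamma\lambda^i_t+2\beta\sum_{j\ne i}\frac{\lambda^i_t}{\lambda^i_t-\lambda^j_t}\Big)dt,\\
0\le\lambda^1_t<\lambda^2_t<\cdots\quad\text{a.s., for almost every }t.
\end{gathered}
\end{equation}
In this form it also makes sense for infinitely many particles. Throughout the paper
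\[
\beta>0,\qquad a,\gamma\in\RR,\qquad n\in\{2,3,\dots\}\cup\{\infty\}.
\]

Jourdain and Kahn \cite[Theorem 2.4]{JK} treated the case $n<\infty$, $\beta<1$, $a>0$, $\lambda^2_0>0$. They constructed a unique strong solution up to the first time two particles reach the origin together, and showed that this time is infinite if $a\ge1-\beta$. They also proved that, before this time, no two of the equalities $\lambda^i_t=\lambda^{i+1}_t$ hold at once.

Our Theorem \ref{existence} gives a necessary and sufficient condition for global existence for all values of the parameters, including $n=\infty$, together with pathwise uniqueness. The case $n<\infty$ is already known from \cite{Mal,LMS}, so the new case is $n=\infty$. Its main difficulty is that the equation contains no boundary condition at infinity. One has to prove, for an arbitrary solution, that nothing enters from there. Theorem \ref{collisions} replaces the statement of \cite{JK} on collisions by a complete classification which, to our knowledge, is new for finite $n$ as well. Propositions \ref{stability} and \ref{hardedge} identify the infinite system as the hard edge limit of the finite ones.

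We end this introduction with a review of earlier work. The results are stated in Section 2. Section 3 contains estimates valid for every solution. Theorem \ref{existence} is proved in Section 4, and the remaining statements in Section 5. The known results on which we rely are collected in Section 6.

\paragraph{Link with finite systems.}
For $a>1$, the square roots of the coordinates form a radial Dunkl process when $\gamma=0$, and the methods of C\'epa and L\'epingle \cite{CL97,CL01} apply, see Demni \cite{Dem}. The case $\beta\ge1$ is due to Graczyk and Ma{\l}ecki \cite{GM}. Ma{\l}ecki \cite[Proposition 18]{Mal} continued the solution of \cite{JK} for all time, for every $a>0$ and every initial condition. Lenczewska, Ma{\l}ecki and So{\l}tysiak \cite{LMS} then solved, for $\gamma=0$ and every real $a$, a signed version of the equation, which reduces to \eqref{eds} for $a\ge0$ and non-negative initial data.

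\paragraph{Link with infinite systems.}
The results we know at the hard edge concern $\beta=2$. Katori and Tanemura \cite{KT} built determinantal processes from a class of infinite configurations. Honda and Osada \cite{HO} solved the infinite SDE from almost every configuration of the Bessel point process, and uniqueness is known within a restricted class of solutions \cite{OT}. In the bulk, Tsai \cite{Tsai} solved the infinite Dyson model for $\beta\ge1$ in a class of regular configurations. Equilibrium dynamics in the bulk and at the soft edge are studied for all $\beta>0$ in \cite{Osa}. Assiotis and Li \cite[Section 1.4]{AL} ask which initial configurations can be treated at the edges, and point out that their argument for general $\beta$ is specific to the bulk. Uniqueness among all solutions is not automatic for such equations: it fails for the related system of \cite{AM}.

\paragraph{Link with works on collisions.}
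For finite $n$, the threshold for $\lambda^k$ to reach zero is found in \cite[Proposition 2.2]{JK}. Neighbouring particles can collide when $\beta<1$ \cite{Dem,JK,LMS}, and triple collisions away from zero are excluded in \cite{LMS}. The papers \cite{HA,AHM} study the dimension of the set of collision times, and \cite{AHM} excludes simultaneous collisions. Their positivity assumptions correspond here to $a>1$. We shall see that for small $a$ and $\beta$ a collision at the origin and a collision elsewhere do occur simultaneously. For collisions in infinite systems at equilibrium, see \cite{AS}.

\paragraph{Link with earlier methods.}
Our comparison lemma is a one-sided form of the uniqueness computation in \cite{GM,JK}, and our approximating equations are taken from \cite{JK}. The use of monotone approximations for an infinite log-gas goes back to \cite{Tsai}, and It\^o's formula for the Stieltjes transform to Rogers and Shi \cite{RS}. We remove boundary terms by local time arguments as in \cite{CL97,CL01,Mal,LMS}, and we study collisions through squared Bessel processes as in \cite{CL07,AHM}. The main additional ingredients are the a priori bound of Lemma \ref{apriori} and the uniform hitting estimate of Lemma \ref{decouple}.

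\section{Main results}

Let $\cW_n$ be the set of non-decreasing sequences $x=(x^i)$ of $n$ elements of $[0,\infty)$. We work on a filtered probability space satisfying the usual conditions and carrying a sequence $\mathbf B=(B^i)$ of independent $(\cF_t)$-Brownian motions.

\begin{definition}
Let $T\in(0,\infty]$. A \textbf{solution} to \eqref{eds} on $[0,T)$ is an adapted $\cW_n$-valued process $\Lambda=(\lambda^i)$ with continuous coordinates such that, almost surely, the coordinates are distinct at almost every time, each drift is defined at almost every time and locally integrable, and each equation holds in integral form. It is \textbf{global} if $T=\infty$, and \textbf{strong} if it is adapted to the completed filtration generated by $\Lambda_0$ and $\mathbf B$.
\end{definition}

The terms $j>i$ in the $i$-th drift all have the same sign, so no summation convention is involved. No growth or regularity condition is imposed on solutions. For $R\ge1$ we set
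\[
u_R(y)=\frac1{R+y},\qquad G_R(x)=\sum_j u_R(x^j),\qquad u=u_1,\qquad G=G_1 .
\]

\begin{theorem}\label{existence}
Let $2\le n\le\infty$, $\beta>0$, $a,\gamma\in\RR$, and let $\Lambda_0$ be an $\cF_0$-measurable element of $\cW_n$. The SDE \eqref{eds} has a global solution starting from $\Lambda_0$ if and only if
\begin{equation}\label{cond}
a\ge0\qquad\text{and}\qquad G(\Lambda_0)=\sum_j\frac1{1+\lambda^j_0}<\infty\quad\text{a.s.}
\end{equation}
In this case the solution is strong and pathwise unique, and $t\mapsto G(\Lambda_t)$ is finite and continuous.
\end{theorem}

The initial configuration may have multiple points, at the origin or elsewhere.

We turn to collisions. With the convention $x^0=0$, the \emph{type} of $x\in\cW_n$ is
\[
J(x)=\{0\le j<n:\ x^j=x^{j+1}\}.
\]
A type $J$ splits the indices $0,1,2,\dots$ into blocks of consecutive integers, $j$ and $j+1$ being in the same block when $j\in J$. Write $\{0,\dots,k\}$ for the block of $0$, so that $k$ particles are at the origin, and let $I$ run over the other blocks. Define
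\[
d_k=k\big(a+(k-1)\beta\big),\qquad D(J)=d_k+\sum_I(|I|-1)\Big(1+\frac{\beta|I|}2\Big),
\]
with $D(J)=\infty$ if $J$ is infinite. Finally let $\cZ_J=\{t>0:J(\Lambda_t)=J\}$.

\begin{theorem}[Classification of collisions]\label{collisions}
Let $2\le n\le\infty$, $a>0$, and let $\Lambda$ be a global solution to \eqref{eds}.
\begin{itemize}
\item[(i)] Almost surely, $D(J(\Lambda_t))<2$ for all $t>0$.
\item[(ii)] Let $J\ne\emptyset$ be a type with $D(J)<2$. Then $\PP(\cZ_J\ne\emptyset)>0$, and $\cZ_J$ is almost surely unbounded if $\gamma\ge0$.
\item[(iii)] For such a type, $\cZ_J$ has Hausdorff dimension $1-D(J)/2$ almost surely on $\{\cZ_J\neq\emptyset\}$.
\end{itemize}
\end{theorem}

Table \ref{tab} spells out the condition $D(J)<2$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
At the origin & Away from the origin & Occurs if and only if & Dimension\\ \hline
$k\ge1$ particles & no collision & $d_k<2$ & $1-d_k/2$\\ \hline
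$k\ge0$ particles & one prescribed pair & $d_k<1-\beta$ & $(1-\beta-d_k)/2$\\ \hline
any number & a triple, or two pairs & never & --\\ \hline
\end{tabular}
\caption{The collisions of \eqref{eds} at positive times, for $a>0$ and $2\le n\le\infty$.}\label{tab}
\end{table}

\begin{remark}
For $n\ge3$, the table shows that the property ``no two of the equalities $\lambda^i_t=\lambda^{i+1}_t$, $i\ge1$, hold at once'' of \cite{JK} extends almost surely to all $t>0$ if and only if $3a+6\beta\ge2$. When $a=0$, the first particle stays at the origin once it has reached it, and the others then follow \eqref{eds} with $a=2\beta$.
\end{remark}

To compare systems of different sizes, we complete a finite configuration by $x^j=+\infty$ for $j>n$, with $u_R(+\infty)=0$. We write $x\le y$ for the coordinatewise order, and set
\[
\Delta(x,y)=\sum_j|u(x^j)-u(y^j)|.
\]

\begin{proposition}\label{stability}
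Fix $a\ge0$, $\beta$, $\gamma$ and $\mathbf B$, and consider solutions with any numbers of particles. The solution is a non-decreasing function of its initial condition. If $\Delta(\Lambda^{(p)}_0,\Lambda_0)\to0$ in probability as $p\to\infty$, then $\sup_{s\le t}\Delta(\Lambda^{(p)}_s,\Lambda_s)\to0$ in probability for every $t$. The solutions form a Markov process on $\{x\in\cW_n:G(x)<\infty\}$.
\end{proposition}

For $a>0$ and $N<\infty$, let $\pi_N$ be the probability measure on $\cW_N$ with density proportional to
\begin{equation}\label{laguerre}
w(x)=\prod_{i=1}^N(x^i)^{a/2-1}e^{-\gamma_Nx^i}\prod_{i<j}|x^j-x^i|^\beta,\qquad \gamma_N=\frac\beta{2N}.
\end{equation}
Its finite-dimensional marginals converge to those of a measure $\pi_\infty$ on $\cW_\infty$, the law of the spectrum of the stochastic Bessel operator (Theorem \ref{RRthm}).

\begin{proposition}\label{hardedge}
Let $a>0$. The measure $\pi_\infty$ is carried by $\{G<\infty\}$ and is stationary for \eqref{eds} with $n=\infty$, $\gamma=0$. The corresponding solution is the limit in law, coordinatewise and locally uniformly in time, of the solutions with $n=N$, $\gamma=\gamma_N$ started from $\pi_N$.
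\end{proposition}

\section{Properties of the solutions}

We first remove $\gamma$. Let $s(t)=\int_0^te^{2\gamma r}dr$. The interaction is homogeneous of degree zero, so the formulas
\begin{equation}\label{timechange}
\tilde\Lambda_{s(t)}=e^{2\gamma t}\Lambda_t,\qquad \tilde B^i_{s(t)}=\int_0^te^{\gamma r}dB^i_r
\end{equation}
give a bijection between global solutions with parameter $\gamma$ and solutions with parameter $0$ on $[0,T)$, where $T=s(\infty)$. Note that $T=\infty$ exactly when $\gamma\ge0$. This bijection preserves strong solutions, types and Hausdorff dimensions, and it changes $\Delta$ by a locally bounded factor. \emph{From now on $\gamma=0$ unless otherwise stated}, and $T\in(0,\infty]$ is arbitrary. The equation is then invariant under the scaling $(\Lambda_t)\mapsto(c^{-1}\Lambda_{ct})$, $c>0$.

For $0\le y<z$ let $K(y,z)=y/(z-y)$. This function is non-negative, non-decreasing in $y$ and non-increasing in $z$. Set
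\[
F_k(x)=\sum_{i\le k<j}K(x^i,x^j),\qquad \Sigma^k_t=\lambda^1_t+\dots+\lambda^k_t .
\]
The system \eqref{eds} is equivalent to the family of equations
\begin{equation}\label{sums}
d\Sigma^k_t=2\sum_{i\le k}\sqrt{\lambda^i_t}\,dB^i_t+\big(d_k-2\beta F_k(\Lambda_t)\big)dt .
\end{equation}
Thus $F_k(\Lambda)$ is locally integrable for every solution, and the series in \eqref{eds} may be integrated term by term.

By a local supermartingale we mean the sum of an $\cF_0$-measurable variable, a continuous local martingale and a continuous adapted non-increasing process. If such a process $X$ is non-negative, then
\begin{equation}\label{maximal}
\PP\big(\sup\nolimits_tX_t\ge\eta\,\big|\,\cF_0\big)\le X_0/\eta,\qquad\eta>0.
\end{equation}

\begin{lemma}[Comparison]\label{comparison}
Let $1\le N<\infty$ and let $b$ be continuous and non-increasing. Let $Y$ and $Z$ solve \eqref{eds} with $N$ particles and the same Brownian motion, possibly up to a stopping time, except that in the $i$-th equation $a$ is replaced by $b(y^i_t)$ for $Y$, and by an adapted locally integrable process $c^i_t\le b(z^i_t)$ for $Z$. Then $\sum_i(z^i-y^i)^+$ is a local supermartingale. In particular, $Z_0\le Y_0$ implies $Z\le Y$.
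\end{lemma}

\begin{proof}
We have $d\langle z^i-y^i\rangle\le4|z^i-y^i|dt$. By Lemma \ref{localtime}, $d(z^i-y^i)^+=\chi_i\,d(z^i-y^i)$, where $\chi_i=\ind{z^i>y^i}$. The drift of the sum is therefore
\[
\sum_i\chi_i\big(c^i-b(y^i)\big)+2\beta\sum_{i<j}(\chi_j-\chi_i)\big(K(z^i,z^j)-K(y^i,y^j)\big).
\]
Each term is non-positive, by the monotonicity of $b$ and $K$. The last assertion follows from \eqref{maximal}.
\end{proof}

We will often take for $Z$ the first $N$ coordinates of a larger system. This is allowed because the other particles add the non-positive term $-2\beta\sum_{j>N}K(z^i,z^j)$ to the $i$-th drift.

For $f\in C^2([0,\infty))$ we write $f[x]=\sum_if(x^i)$ and
\[
\cL f[x]=\sum_i\big(2x^if''(x^i)+af'(x^i)\big)+2\beta\sum_{i<j}H_f(x^i,x^j),\qquad H_f(y,z)=\frac{yf'(y)-zf'(z)}{y-z}.
\]
The sums run over the finite coordinates, and $H_f$ is extended to the diagonal by continuity. For finite $n$, $\cL f[\Lambda]$ is the drift of $f[\Lambda]$. Let
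\[
\|f\|=\max_{l=0,1,2}\ \sup_{y\ge0}\,(1+y)^{l+1}|f^{(l)}(y)|.
\]
Since $|(yf')'|\le2\|f\|u^2$ and $\int_y^zu^2=(z-y)u(y)u(z)$, we have
\begin{equation}\label{domination}
|H_f(y,z)|\le2\|f\|u(y)u(z),\qquad|2yf''+af'|\le(2+|a|)\|f\|u^2,\qquad y(f')^2\le\|f\|^2u .
\end{equation}
For $f=u_R$, a direct computation gives, with $v_i=u_R(x^i)\in[0,1/R]$,
\begin{equation}\label{Lu}
\cL u_R[x]=\sum_iv_i^2(4-a-4Rv_i)+2\beta\sum_{i<j}v_iv_j(1-Rv_i-Rv_j).
\end{equation}
Hence, with $C_1=4+|a|+\beta$,
\begin{equation}\label{quadratic}
|\cL u_R[x]|\le C_1G_R(x)^2,\qquad\sum_ix^iu_R'(x^i)^2\le G_R(x)^3 .
\end{equation}
These bounds depend neither on $R$ nor on the number of particles. They yield the following estimate, on which uniqueness rests.

\begin{lemma}\label{apriori}
Let $a\in\RR$ and let $\Lambda$ be any solution on $[0,T)$. Then $\sup_{0\le s\le t}G(\Lambda_s)<\infty$ almost surely, for every $t<T$.
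\end{lemma}

\begin{proof}
We may assume $n=\infty$. Almost surely, for almost every $s$, we have $\lambda^2_s>0$ and $\lambda^2_s\sum_{j>2}1/\lambda^j_s\le F_2(\Lambda_s)<\infty$. At such times
\begin{equation}\label{ae}
G_R(\Lambda_s)\longrightarrow0\quad\text{as }R\to\infty.
\end{equation}
To pass from almost every time to every time, we show that $G_R$ cannot decrease quickly.

Fix $N<\infty$ and let $X_s=\sum_{i\le N}u_R(\lambda^i_s)$. The drift of $X$ is
\[
\cL u_R[(\lambda^1,\dots,\lambda^N)]+2\beta\sum_{i\le N<j}u_R(\lambda^i)^2K(\lambda^i,\lambda^j)\ \ge\ -C_1X^2,
\]
and $d\langle X\rangle\le4X^3ds$. Let $\psi$ be smooth and non-decreasing, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. By It\^o's formula there is $C_0>0$, independent of $N$ and $R$, such that $\psi(X_s)+C_0s$ is a local submartingale. It is bounded on bounded time intervals, so it is a submartingale.

Choose $0<h\le1/(2C_0)$ with $t+h<T$, and let $\tau=\inf\{s\ge0:X_s\ge1\}$. By optional stopping,
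\[
\EE\big[\psi(X_{\tau+r})\ind{\tau\le t}\big]\ge(1-C_0r)\PP(\tau\le t)\ge\tfrac12\PP(\tau\le t),\qquad0\le r\le h.
\]
We integrate over $r$, use $\psi(X_s)\le\ind{G_R(\Lambda_s)>1/2}$, and let $N\to\infty$. This gives
\[
\frac h2\,\PP\Big(\sup_{s\le t}G_R(\Lambda_s)>1\Big)\le\int_0^{t+h}\PP\big(G_R(\Lambda_s)>1/2\big)ds .
\]
By \eqref{ae}, the right-hand side tends to $0$ as $R\to\infty$. Since $G\le RG_R$, the lemma follows.
\end{proof}

\begin{lemma}\label{ito}
Let $\Lambda$ be any solution on $[0,T)$ and let $\|f\|<\infty$. Almost surely, for all $t<T$,
\begin{equation}\label{itoformula}
f[\Lambda_t]=f[\Lambda_0]+2\sum_i\int_0^t\sqrt{\lambda^i_s}f'(\lambda^i_s)\,dB^i_s+\int_0^t\cL f[\Lambda_s]\,ds .
\end{equation}
In particular $G(\Lambda)$ is continuous.
\end{lemma}

\begin{proof}
Again let $n=\infty$. By \eqref{domination} and Lemma \ref{apriori}, the series of stochastic integrals defines a continuous local martingale, and the last integrand is locally bounded.

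Suppose first that $f$ has compact support. The ordering gives $1+\lambda^j_s\ge j/G(\Lambda_s)$. So only finitely many particles visit the support of $f$ before time $t$, and \eqref{itoformula} is the sum of the It\^o formulas for the $f(\lambda^i)$.

In general, apply this to $f_L=f\,\chi(\cdot/L)$, where $\chi$ is smooth, compactly supported and equal to $1$ on $[0,1]$. We have $f_L=f$ on $[0,L]$ and $\sup_{L\ge1}\|f_L\|<\infty$. We use \eqref{domination}, Lemma \ref{apriori} and dominated convergence as $L\to\infty$. Almost surely, $f_L[\Lambda_s]\to f[\Lambda_s]$ for every $s$, the drifts converge in $L^1([0,t])$, and the bracket of the difference of the martingale parts tends to $0$. The martingale parts thus converge locally uniformly along a subsequence, and \eqref{itoformula} holds for all times simultaneously.
\end{proof}

\begin{lemma}\label{ordered}
Let $\Lambda\le\Lambda'$ be two solutions on $[0,T)$, possibly with different numbers of particles, and let $\tau_A=\inf\{s:G(\Lambda_s)\ge A\}$. There is $C_2$, depending only on $a$ and $\beta$, such that for $t<T$ and $A,\eta>0$,
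\[
\PP\Big(\sup_{s\le t\wedge\tau_A}\Delta(\Lambda_s,\Lambda'_s)\ge\eta\,\Big|\,\cF_0\Big)\le\eta^{-1}e^{C_2At}\Delta(\Lambda_0,\Lambda'_0).
\]
\end{lemma}

\begin{proof}
For $R=1$, each partial derivative of the right-hand side of \eqref{Lu} with respect to $v_i$ is bounded in absolute value by $C_2\sum_jv_j$. For $x\le x'$ we therefore have
\[
|\cL u[x]-\cL u[x']|\le C_2G(x)\Delta(x,x'),\qquad\Delta(x,x')=G(x)-G(x').
\]
By Lemma \ref{ito}, the process $e^{-C_2As}\Delta(\Lambda_s,\Lambda'_s)$ stopped at $\tau_A$ is a non-negative local supermartingale. Apply \eqref{maximal}.
\end{proof}

\section{Proof of Theorem \ref{existence}}

\paragraph{Necessity of \eqref{cond}.}
Let $\Lambda$ be a solution on $[0,T)$. Lemma \ref{apriori} gives $G(\Lambda_0)<\infty$. Suppose that $a<0$. By Lemma \ref{comparison} with $N=1$ and $b=0$, the coordinate $\lambda^1$ lies below a squared Bessel process of dimension $0$. Given $0<t_0<T$, it follows from Lemma \ref{bessel} that, with positive probability, $\lambda^1$ vanishes on $[t_0,T)$. On this event the first equation of \eqref{eds} reads $0=a\,dt$, a contradiction.

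\medskip
We now assume \eqref{cond} and construct a strong solution on $[0,\infty)$. Its restrictions are strong solutions on every $[0,T)$.

\paragraph{A decreasing approximation.}
For $m\ge2$ let
\[
b_m(y)=a+\frac1m+\phi_m(y),\qquad\phi_m(y)=\min\big\{1,(2-\sqrt{8my})^+\big\}.
\]
By Lemma \ref{JKlemma}, the system with $n\wedge m$ particles in which $a$ is replaced by $b_m(\lambda^i)$ has a global strong solution $\Lambda^m=(\lambda^{i,m})_i$ starting from $(\lambda^i_0)_{i\le n\wedge m}$. We put $e^{i,m}=b_m(\lambda^{i,m})-a\in[0,2]$. Since $b_m(y)$ is non-increasing in $y$ and in $m$, Lemma \ref{comparison} gives $\Lambda^{m+1}\le\Lambda^m$. Define
\[
\lambda^i_t=\lim_{m\to\infty}\lambda^{i,m}_t .
\]
This is a $\cW_n$-valued process, progressively measurable for the filtration of $\Lambda_0$ and $\mathbf B$, and $G_R(\Lambda^m_t)$ increases to $G_R(\Lambda_t)$.

The drift of $G_R(\Lambda^m)$ is
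\begin{equation}\label{driftm}
\cL u_R[\Lambda^m]-\sum_ie^{i,m}u_R(\lambda^{i,m})^2\le C_1G_R(\Lambda^m)^2 .
\end{equation}
So $e^{-C_1s}G_R(\Lambda^m_s)$, stopped as soon as $G_R(\Lambda^m)\ge1$, is a local supermartingale. We apply \eqref{maximal}, let $m\to\infty$ and use $G\le RG_R$ to obtain
\begin{equation}\label{nonexplosion}
\PP\Big(\sup_{s\le t}G(\Lambda_s)>R\,\Big|\,\cF_0\Big)\le e^{C_1t}G_R(\Lambda_0).
\end{equation}
By \eqref{cond}, the right-hand side tends to $0$ as $R\to\infty$. Hence $G(\Lambda)$ is almost surely locally bounded. In particular, only finitely many particles can occupy the same position.

\paragraph{Continuity of the limit.}
For $R=1$, the drift in \eqref{driftm} is bounded in absolute value by $(C_1+2)G(\Lambda)^2$, uniformly in $m$. The martingale part of $G(\Lambda^m)$ is $-2\sum_i\int g(\lambda^{i,m})dB^i$, where $g(y)=\sqrt y\,u(y)^2$ and $g(\lambda^{i,m})^2\le u(\lambda^i)$. By dominated convergence, these local martingales converge locally uniformly in probability, and so almost surely along a subsequence. Along it the functions $G(\Lambda^m)$ are equicontinuous on compact intervals. Their limit $G(\Lambda)$ is then continuous, and by Dini's theorem
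\[
\Delta(\Lambda,\Lambda^m)=G(\Lambda)-G(\Lambda^m)\longrightarrow0\quad\text{locally uniformly.}
\]
Consequently each $\lambda^i$ is continuous, and $\lambda^{i,m}\to\lambda^i$ locally uniformly.

\paragraph{Identification of the drift.}
Set
\[
V^i_t=\lambda^i_t-\lambda^i_0-2\int_0^t\sqrt{\lambda^i_s}\,dB^i_s,\qquad U^k=V^1+\dots+V^k,\qquad U^0=0,
\]
and define $U^{k,m}$ in the same way from $\Lambda^m$. After extracting a subsequence, almost surely $U^{k,m}\to U^k$ locally uniformly for every $k$. As in \eqref{sums},
\begin{equation}\label{Ukm}
U^{k,m}_t=\int_0^t\Big(d_k+\sum_{i\le k}e^{i,m}_s-2\beta F_k(\Lambda^m_s)\Big)ds .
\end{equation}
It follows that $\int_0^tF_k(\Lambda^m_s)ds$ is bounded along the subsequence. As $F_k\ge0$, the total variation of $U^{k,m}$ on $[0,t]$ is bounded too. So each $V^i$ has finite variation and each $\lambda^i$ is a semimartingale. Moreover, Fatou's lemma gives, for $i<n$,
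\begin{equation}\label{fatou}
\int_0^t\ind{\lambda^i_s<\lambda^{i+1}_s}K(\lambda^i_s,\lambda^{i+1}_s)\,ds<\infty,\qquad\int_0^t\ind{\lambda^i_s=\lambda^{i+1}_s>0}\,ds=0 .
\end{equation}
For $Y=\lambda^{i+1}-\lambda^i$ we have $d\langle Y\rangle/Y=4(1+2K(\lambda^i,\lambda^{i+1}))ds$ on $\{Y>0\}$. For $Y=\Sigma^k$ we have $d\langle Y\rangle=4Yds$. Lemma \ref{localtime} applies to both processes and yields
\begin{equation}\label{nopush}
\ind{\lambda^i=\lambda^{i+1}}(dV^{i+1}-dV^i)=0,\qquad\ind{\lambda^k=0}\,dU^k=0 .
\end{equation}

The rest of the argument is pathwise. After a further extraction, each $e^{i,m}$ converges weakly-$*$ in $L^\infty(\RR_+)$ to some $e^i\ge0$. Since $\phi_m$ vanishes on $[1/(2m),\infty)$, we have $e^i=0$ almost everywhere on $\{\lambda^i>0\}$. Consider the open set of times $O_k=\{\lambda^k<\lambda^{k+1}\}$, which is $\RR_+$ if $k=n<\infty$. On a compact subset of $O_k$, for $m$ large and all $i\le k<j$, the term $K(\lambda^{i,m},\lambda^{j,m})$ is at most a constant times $u(\lambda^j)$. Dominated convergence in \eqref{Ukm} gives
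\begin{equation}\label{onOk}
dU^k=\Big(d_k+\sum_{i\le k}e^i-2\beta F_k(\Lambda)\Big)ds\qquad\text{on }O_k .
\end{equation}

On the set $\{\lambda^k=0<\lambda^{k+1}\}$ we have $F_k(\Lambda)=0$. By \eqref{nopush} and \eqref{onOk}, $d_k+\sum_{i\le k}e^i=0$ almost everywhere on this set, and all these terms are non-negative. The sets with $k\ge i$ cover $\{\lambda^i=0\}$, so $e^i=0$ almost everywhere. Furthermore, the set is Lebesgue-null whenever $d_k>0$, which is the case for all $k\ge2$. Together with \eqref{fatou}, this shows that the coordinates are distinct at almost every time. The case $k=1$ shows in addition that
\begin{equation}\label{positive}
\text{if $a>0$, then $\lambda^1_s>0$ for almost every $s$.}
\end{equation}

Finally fix $i$. For $p\le i\le q$, let $S_{p,q}$ be the set of times at which $\{j\ge1:\lambda^j=\lambda^i\}=\{p,\dots,q\}$. These countably many sets partition $\RR_+$. The set $S_{p,q}$ is contained in $O_q$, and in $O_{p-1}$ if $p>1$. By \eqref{nopush} and \eqref{onOk}, with $F_0=0$,
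\[
(q-p+1)\,dV^i=dU^q-dU^{p-1}=\big(d_q-d_{p-1}-2\beta F_q(\Lambda)+2\beta F_{p-1}(\Lambda)\big)ds\quad\text{on }S_{p,q}.
\]
If $p<q$, then $S_{p,q}$ is Lebesgue-null, so $dV^i$ vanishes on it. On $S_{i,i}$ the last density is the $i$-th drift of \eqref{eds}. This drift is locally integrable because $V^i$ has finite variation. Thus $\Lambda$ is a global strong solution.

\paragraph{Uniqueness.}
Let $\tilde\Lambda$ be any solution on $[0,T)$ with the same initial condition and the same Brownian motion. Lemma \ref{comparison}, applied to its first $n\wedge m$ coordinates, gives $\tilde\Lambda\le\Lambda^m$ for every $m$. Hence $\tilde\Lambda\le\Lambda$. By Lemma \ref{ordered}, the two solutions agree until $G(\tilde\Lambda)$ reaches $A$. Lemma \ref{apriori} allows us to let $A\to\infty$, and $\tilde\Lambda=\Lambda$ on $[0,T)$. \qed

\section{Proof of the other results}

We keep $\gamma=0$. By Section 4, a solution on $[0,T)$ is the restriction of a global one (the Brownian motion being extended if necessary). So we only consider global solutions.

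\begin{proof}[Proof of Proposition \ref{stability}]
By Lemma \ref{comparison} the approximations $\Lambda^m$ are monotone in the initial condition, and so is their limit.

Let $\Lambda,\Lambda'$ be two solutions and $\Delta_0=\Delta(\Lambda_0,\Lambda'_0)$. Let $\underline\Lambda$ be the solution starting from the coordinatewise minimum of $\Lambda_0$ and $\Lambda'_0$. It lies below $\Lambda$ and $\Lambda'$, and $\Delta(\underline\Lambda_0,\Lambda_0)+\Delta(\underline\Lambda_0,\Lambda'_0)=\Delta_0$. As $|u_R'|\le|u'|$, we also have $G_R(\underline\Lambda_0)\le G_R(\Lambda_0)+\Delta_0$. Inequality \eqref{nonexplosion} for $\underline\Lambda$ and Lemma \ref{ordered} with $A=R+1$ give
\[
\PP\Big(\sup_{s\le t}\Delta(\Lambda_s,\Lambda'_s)\ge2\eta\,\Big|\,\cF_0\Big)\le e^{C_1t}\big(G_R(\Lambda_0)+\Delta_0\big)+\eta^{-1}e^{C_2(R+1)t}\Delta_0 .
\]
The convergence follows by letting $\Delta_0\to0$ and then $R\to\infty$.

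In particular, the law $\PP_x$ of the solution starting from $x$ is continuous in $x$ for the separable metric $\Delta$. Approximating $\Lambda_0$ by countably valued variables shows that the law of any solution given $\cF_0$ is $\PP_{\Lambda_0}$. Applied to the solution $(\Lambda_{t+s})_{s\ge0}$, this is the Markov property.
\end{proof}

We now prepare the proof of Theorem \ref{collisions}, and assume $a>0$. Fix a finite $N$ with $2\le N\le n$ and a non-empty $J\subset\{0,\dots,N-1\}$. Write $D=D(J)>0$ and
\[
\cZ_{J,N}=\big\{t>0:\ J(\Lambda_t)\cap\{0,\dots,N\}=J\big\}.
\]
At these times the first $N$ particles have type $J$ and are separated from the others.

\begin{lemma}\label{local}
If $D\ge2$, then $\cZ_{J,N}$ is almost surely empty. If $D<2$, then almost surely its intersection with every open interval is either empty or of Hausdorff dimension $1-D/2$.
\end{lemma}

\begin{proof}
Let $\{0,\dots,k\}$ be the block of $0$, and let $I$ run over the blocks contained in $\{k+1,\dots,N\}$. With $y^i=\sqrt{x^i}$, and $\bar y^I$ the average of the $y^i$ over $I$, set
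\[
\rho(x)=\sum_{i\le k}x^i+\sum_I\sum_{i\in I}(y^i-\bar y^I)^2 .
\]
For an integer $L\ge1$, let $\mathcal U_L$ be the set of configurations such that $x^N+G(x)<L$, and $x^{j+1}-x^j>1/L$ for all $j\in\{0,\dots,N\}\setminus J$. If $t>0$ and $\Lambda_t\in\mathcal U_L$, then $t\in\cZ_{J,N}$ is equivalent to $\rho(\Lambda_t)=0$.

Fix $s\ge0$ and let $\sigma=\sigma_{s,L}=\inf\{t\ge s:\Lambda_t\notin\mathcal U_L\}$. We work on $[s,\sigma)$, and the constants in $O(\cdot)$ depend only on $L,N,a,\beta$. If $i\le N$ and $j$ is not in the block of $i$, then $|\lambda^i-\lambda^j|^{-1}=O(u(\lambda^j))$. Hence $F_k(\Lambda)=O(\Sigma^k)$, and the drift of $\Sigma^k$ is $d_k+O(\sqrt\rho)$. For $i\in I$, the process $y^i=\sqrt{\lambda^i}$ stays above $L^{-1/2}$, and It\^o's formula gives
\[
dy^i=dB^i+\Big(\frac\beta2\sum_{j\in I\setminus\{i\}}\frac1{y^i-y^j}+O(1)\Big)dt .
\]
Therefore
\[
d\sum_{i\in I}(y^i-\bar y^I)^2=2\sum_{i\in I}(y^i-\bar y^I)\,dB^i+\Big(|I|-1+\beta\frac{|I|(|I|-1)}2+O(\sqrt\rho)\Big)dt .
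\]
Adding up, $r_t=\rho(\Lambda_t)$ has drift $D+O(\sqrt{r_t})$ and bracket $4r_t\,dt$. By L\'evy's characterization there is a Brownian motion $W$ such that, on $[s,\sigma)$,
\begin{equation}\label{besq}
dr_t=2\sqrt{r_t}\,(dW_t+\theta_t\,dt)+D\,dt,\qquad\theta_t=O(1).
\end{equation}
After $\sigma$, we put $\theta=0$ and continue $r$ as the solution to \eqref{besq}. By Girsanov's theorem, on each bounded time interval $r$ is a squared Bessel process of dimension $D$ under an equivalent probability measure. So its zero set has the almost sure local properties stated in Lemma \ref{bessel}.

The coordinates and $G(\Lambda)$ are continuous, so $\cZ_{J,N}$ is covered by the countably many intervals $(s,\sigma_{s,L})$ with $s$ rational. On each of them it coincides with the zero set of the corresponding process $r$. The lemma follows.
\end{proof}

It remains to show that $\cZ_{J,N}$ is not empty when $D<2$. We begin with $N$ particles alone.

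\begin{lemma}\label{finitehit}
Let $n=N$ and $D<2$. There are $p,\epsilon>0$ such that $\PP_x(\cZ_J\cap(0,t)\ne\emptyset)\ge p$ whenever $t>0$ and $\sum_ix^i\le\epsilon t$.
\end{lemma}

\begin{proof}
By scaling it is enough to treat $t=2$. Let $\Lambda^x$ be the solution starting from $x$, and let $|\cdot|$ be the $\ell^1$ norm. Lemma \ref{comparison}, used in both directions, and \eqref{maximal} give
\begin{equation}\label{contraction}
\PP\big(\sup\nolimits_t|\Lambda^x_t-\Lambda^z_t|\ge\eta\big)\le|x-z|/\eta .
\end{equation}
Fix $z$ of type $J$ and $L$ such that $z\in\mathcal U_L$. By \eqref{contraction} and the continuity of $\Lambda^z$, there is $\delta\in(0,1)$ such that, for all $x$ near $z$, $\Lambda^x$ stays in $\mathcal U_L$ during $[0,\delta]$ with probability at least $3/4$.

Let $x\to z$ within the open chamber $\{0<x^1<\dots<x^N\}$. Then $\rho(x)\to0$. By Lemma \ref{bessel} and scaling, the probability that the process $r$ in \eqref{besq}, with $s=0$, vanishes in $(0,\delta)$ tends to $1$ under the Girsanov measure. The same holds under $\PP$, because $\theta$ is bounded uniformly in $x$. Hence there is a ball $\mathcal O$ in the open chamber such that $\PP_x(\cZ_J\cap(0,1)\ne\emptyset)\ge1/2$ for all $x\in\mathcal O$.

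By \eqref{positive}, there is $t_0\in(0,1)$ such that $\Lambda^0_{t_0}$ is almost surely in the open chamber. In the variables $\sqrt{\lambda^i}$ this chamber is convex, and inside it the process is a Brownian motion with a smooth drift. Girsanov's theorem in a thin tube around a segment shows that $\Lambda^0_1$ belongs with positive probability to the ball with the same centre as $\mathcal O$ and half its radius. By \eqref{contraction}, $\PP(\Lambda^x_1\in\mathcal O)$ is bounded away from zero for $x$ near $0$. The Markov property at time $1$ ends the proof.
\end{proof}

\begin{lemma}\label{decouple}
Let $N\le n\le\infty$ and $D<2$. For all $A\ge1$ and $\delta>0$ there is $q>0$ such that
\[
\PP_x\big(\cZ_{J,N}\cap(0,\delta x^N)\ne\emptyset\big)\ge q
\]
for every $x\in\cW_n$ with $0<x^N<x^{N+1}$ and $F_N(x)\le A$.
\end{lemma}

\begin{proof}
We may decrease $\delta$, and by scaling we may assume $x^N=1$. Then $\sum_{j>N}(x^j-1)^{-1}\le A$. With $c=1/(3A)$, this gives $x^{N+1}\ge1+3c$ and $\sum_{j>N}u(x^j)\le A$. Let $\sigma$ be the first time at which
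\begin{equation}\label{three}
\lambda^N\ge1+c,\qquad\text{or}\qquad\lambda^{N+1}\le1+2c,\qquad\text{or}\qquad\sum_{j>N}u(\lambda^j)\ge A+1 .
\end{equation}
In this proof, ``bounded'' means bounded by a constant depending only on $A,N,a,\beta$. Before $\sigma$, the processes $G(\Lambda)$ and $h^i=\beta\sum_{j>N}(\lambda^j-\lambda^i)^{-1}$, $i\le N$, are bounded. For $\Gamma>0$ set
\[
\hat B^i_t=B^i_t+\int_0^{t\wedge\sigma\wedge\delta}(\Gamma-h^i_s)\sqrt{\lambda^i_s}\,ds,\qquad i\le N .
\]
Let $\QQ$ be the Girsanov measure under which $\hat B^1,\dots,\hat B^N,B^{N+1},\dots$ are independent Brownian motions. Let $\hat\Lambda$ be the solution to \eqref{eds} with $N$ particles and $\gamma=\Gamma$, driven by $\hat B$ and starting from $(x^1,\dots,x^N)$. Up to $\sigma\wedge\delta$, the first $N$ coordinates of $\Lambda$ solve the same equation. They coincide there with $\hat\Lambda$, by Lemma \ref{comparison} with $b(y)=a-2\Gamma y$.

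We claim that $\QQ(\sigma\le\delta)\to0$ as $\delta\to0$, uniformly in $x$ and $\Gamma$. By Lemma \ref{comparison}, $\hat\Lambda$ lies below the $N$-particle solution with $\gamma=0$ driven by $\hat B$ and starting from $(1,\dots,1)$. This deals with the first condition in \eqref{three}. Each of the other two requires $\sum_{j>N}f(\lambda^j)$ to have increased by at least $1$. Here $f=u$ for the third condition, and for the second one $f$ is a fixed smooth non-negative function equal to $1$ on $[0,1+2c]$ and to $0$ on $[1+3c,\infty)$. By Lemma \ref{ito}, this sum has drift
\[
\cL f[\Lambda]-\cL f[(\lambda^1,\dots,\lambda^N)]+2\sum_{i\le N}h^i\lambda^if'(\lambda^i).
\]
Its martingale part involves only the $B^j$ with $j>N$, so the decomposition is the same under $\QQ$. By \eqref{domination}, the drift and the density of the bracket are bounded before $\sigma$. Doob's inequality proves the claim.

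Take $p,\epsilon$ from Lemma \ref{finitehit}. Choose $\delta$ so small that $\QQ(\sigma\le\delta)\le p/2$ for all $x$ and $\Gamma$. Then choose $\Gamma$ so large that $\epsilon\int_0^\delta e^{2\Gamma r}dr\ge N$. By \eqref{timechange} and Lemma \ref{finitehit}, $\hat\Lambda$ has type $J$ at some time of $(0,\delta)$ with $\QQ$-probability at least $p$. So the event $E=\{\cZ_{J,N}\cap(0,\delta)\ne\emptyset\}$ satisfies
\[
p^2/4\le\QQ(E)^2\le\PP_x(E)\,\EE_x\big[(d\QQ/d\PP_x)^2\big].
\]
The last expectation has a finite upper bound independent of $x$, since the Girsanov drift has one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collisions}]
All the blocks of $J(\Lambda_t)$ are finite, because $G(\Lambda_t)<\infty$. So if $t>0$ and $D(J(\Lambda_t))\ge2$, then $t\in\cZ_{J,N}$ for some finite $N$ and some $J$ with $D(J)\ge2$. There are countably many such pairs, and Lemma \ref{local} gives (i).

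Now let $J\ne\emptyset$ and $D(J)<2$. Then $J$ is finite, and we fix a finite $N$ with $2\le N\le n$ and $J\subset\{0,\dots,N-1\}$. We have $\cZ_J\subset\cZ_{J,N}$. At a time of $\cZ_{J,N}\setminus\cZ_J$ there is an additional collision away from the origin, so this time belongs to some $\cZ_{J',N'}$ with $D(J')\ge D(J)+1$. By Lemma \ref{local}, the union of these sets has dimension strictly less than $1-D(J)/2$. Hence, almost surely, every open interval which meets $\cZ_{J,N}$ meets $\cZ_J$ in a set of dimension $1-D(J)/2$. This proves (iii). In view of \eqref{timechange}, it also reduces (ii) to two facts: $\cZ_{J,N}$ meets each interval $(0,T)$ with positive probability, and it is almost surely unbounded.

We may start from a deterministic $x$. By \eqref{sums} and localization,
\begin{equation}\label{flux}
2\beta\int_0^t\EE_x[F_N(\Lambda_s)]\,ds\le\sum_{i\le N}x^i+d_Nt .
\end{equation}
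Call $s$ regular if $0<\lambda^N_s<\lambda^{N+1}_s$ and $F_N(\Lambda_s)<\infty$ almost surely. By \eqref{positive}, almost every $s$ is regular. Choose a regular $s<T/2$ and $A\ge1$ such that $\PP_x(F_N(\Lambda_s)\le A,\ \lambda^N_s\le A)>0$. The first fact follows from the Markov property and Lemma \ref{decouple} with $\delta\le T/(2A)$.

For the second fact, \eqref{flux} with $t$ large provides a regular $s$, depending on $x$, such that $\EE_x[F_N(\Lambda_s)]\le d_N/\beta$. With $A=1+2d_N/\beta$ we get $\PP_x(F_N(\Lambda_s)\le A)\ge1/2$. Lemma \ref{decouple} then gives $\PP_x(\cZ_{J,N}\ne\emptyset)\ge q/2$, with $q>0$ independent of $x$. For $t_0>0$, the event $E=\{\cZ_{J,N}\subset(0,t_0]\}$ thus satisfies $\PP(E\,|\,\cF_t)\le1-q/2$ for all $t\ge t_0$. By L\'evy's zero-one law, $\PP(E)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hardedge}]
The stationarity of $\pi_N$ for $\gamma=\gamma_N$ is known (compare \cite[Proposition 2.8]{JK}), and we include a short argument. With $w$ as in \eqref{laguerre}, the generator is $\mathcal A=2w^{-1}\sum_i\partial_i(x^iw\,\partial_i)$. Integration by parts on $\RR_+^N$ gives $\int\mathcal A\varphi\,d\pi_N=0$ when $\varphi$ is a symmetric polynomial, and also when $\varphi=\sum_i\log(R+x^i)$. The operator $\mathcal A$ preserves each space of symmetric polynomials of bounded degree. All moments of $\Lambda_t$ are locally bounded in $t$, because $\Sigma^N$ is a CIR process. Hence $\EE_x[\varphi(\Lambda_t)]=e^{t\mathcal A}\varphi(x)$ for these polynomials, and their expectations are constant in time when $\Lambda_0$ has law $\pi_N$. The symmetrization of $\pi_N$ has an exponential moment, so it is determined by its moments, and $\pi_N$ is stationary.

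For $\varphi=\sum_i\log(R+x^i)$ and $v_i=u_R(x^i)$,
\[
\mathcal A\varphi=\sum_i\big(av_i-2x^iv_i^2-2\gamma_Nx^iv_i\big)+2\beta R\sum_{i<j}v_iv_j\ \ge\ \beta RG_R^2-(2+\beta)G_R-\beta .
\]
Integrating and using Jensen's inequality, we find $C$ independent of $N$ and $R\ge1$ such that
\begin{equation}\label{tail}
\int G_R\,d\pi_N\le CR^{-1/2}.
\end{equation}
By Theorem \ref{RRthm} and Skorokhod's representation, there are variables $X^{(N)}$ and $X$, independent of $\mathbf B$ and with laws $\pi_N$ and $\pi_\infty$, such that $X^{(N)}\to X$ coordinatewise almost surely. By Fatou's lemma \eqref{tail} holds for $\pi_\infty$, so $G(X)<\infty$. If $G_R(x)<1$, then fewer than $2R$ coordinates of $x$ lie in $[0,R]$, and therefore $\sum_{j>2R}u(x^j)\le2G_R(x)$. Together with \eqref{tail}, this shows that $\Delta(X^{(N)},X)\to0$ in probability.

By Proposition \ref{stability}, the solutions with $\gamma=0$ starting from $X^{(N)}$ converge to the solution $\Lambda$ starting from $X$. Transform the $N$-th one by the inverse of \eqref{timechange} with $\gamma=\gamma_N$. The resulting process is stationary with law $\pi_N$. Since $\gamma_N\to0$, these processes still converge to $\Lambda$ in probability, coordinatewise and locally uniformly. In particular $\Lambda_t$ has law $\pi_\infty$ for every $t$.
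\end{proof}

\section{Appendix}

The first lemma follows from \cite[Chapter IX, Lemma 3.3]{RY}, which says that the local time of $Y$ at zero vanishes, and from Tanaka's formula.

\begin{lemma}\label{localtime}
Let $Y$ be a continuous semimartingale with finite variation part $V$. Assume that $\int_0^t\ind{Y_s>0}Y_s^{-1}d\langle Y\rangle_s<\infty$ almost surely for all $t$. Then $dY^+=\ind{Y>0}dY$. If moreover $Y\ge0$, then $\ind{Y=0}dY=0$, and hence $\ind{Y=0}dV=0$.
\end{lemma}

For the following facts on squared Bessel processes, see \cite[Chapter XI]{RY} and \cite{Ber}.

\begin{lemma}\label{bessel}
For $D\ge0$, the equation $dr_t=2\sqrt{r_t}\,dW_t+D\,dt$, $r_0\ge0$, has a pathwise unique strong solution.
\begin{enumerate}
\item If $D\ge2$, then almost surely $r_t>0$ for all $t>0$.
\item If $0<D<2$, then $r$ reaches $0$ almost surely. From that time on, its zero set is the closed range of a stable subordinator of index $1-D/2$. Almost surely, its intersection with every open interval is empty or has Hausdorff dimension $1-D/2$.
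\item If $D=0$, then $0$ is absorbing and $\PP(r_t=0\,|\,r_0)=e^{-r_0/(2t)}$.
\end{enumerate}
\end{lemma}

The next statement is \cite[Lemma 4.1]{JK}, on the equation called $(\hat A_\epsilon)$ there, with $\gamma=0$ and $\epsilon=1/m$.

\begin{lemma}\label{JKlemma}
Let $2\le N<\infty$ and $a',\beta,m>0$, and let $\phi_m(y)=\min\{1,(2-\sqrt{8my})^+\}$. For every $\cW_N$-valued initial condition independent of $\mathbf B$, the system
\[
d\lambda^i_t=2\sqrt{\lambda^i_t}\,dB^i_t+\Big(a'+\phi_m(\lambda^i_t)+2\beta\sum_{j\ne i}\frac{\lambda^i_t}{\lambda^i_t-\lambda^j_t}\Big)dt,\qquad1\le i\le N,
\]
with $0\le\lambda^1_t<\dots<\lambda^N_t$ for almost every $t$, has a global pathwise unique strong solution.
\end{lemma}

The last result is \cite[Theorem 1]{RR}, written in our normalization. It is only used for Proposition \ref{hardedge}.

\begin{theorem}[Ram\'irez--Rider]\label{RRthm}
Let $a,\beta>0$. For every $k$, the law of $(x^1,\dots,x^k)$ under $\pi_N$ converges as $N\to\infty$ to the law of the $k$ lowest eigenvalues of the stochastic Bessel operator with parameters $\beta$ and $a/\beta-1$.
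\end{theorem}

\end{document}
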